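\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{HD}{H\"ormander's estimate}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\title[Tiba's estimates by Gaussian averaging]{Tiba's estimates on Lagrangian submanifolds\\ by Gaussian averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tiba determined asymptotically how large a holomorphic section of $L^k$ of unit $L^2$ norm can be everywhere on a Bohr--Sommerfeld Lagrangian $X$. We give a short proof in which both bounds come from one second-order Taylor expansion and an average of Gaussians over $X$. The upper bound uses only the mean value inequality and Fubini's theorem. The lower bound also uses H\"ormander's estimate, once.
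\end{abstract}

\maketitle

\section{Introduction}

Let $(L,h)$ be a Hermitian holomorphic line bundle on a complex $n$-manifold $M$, with Chern connection $\nabla$. Assume that $\omega=c_1(L,h)$ is a K\"ahler form. Thus $\omega=\frac{i}{2\pi}\partial\db\varphi$ whenever $e$ is a local holomorphic frame with $|e|^2=\exp(-\varphi)$. Put $dV=\omega^n/n!$, and let $H_k$ be the space of holomorphic sections $f$ of $L^k$ with $\|f\|^2=\int_M|f|^2\,dV<\infty$. We write $d\lambda$ for Lebesgue measure on $\C^n$.

Let $X\subset M$ be a compact Lagrangian submanifold, with Riemannian measure $d\mu$. It is \emph{Bohr--Sommerfeld} if $L|_X$ has a parallel unit section $\zeta$. Let $A$ be a finite, possibly empty, set of points $a_j\in M\setminus X$ with multiplicities $l_j\ge1$. Define
\[
Q_k(A)=\sup\Big\{\frac{\min_X|f|^2}{\|f\|^2}\ :\ 0\ne f\in H_k,\ \operatorname{ord}_{a_j}f\ge l_j\text{ for all }j\Big\},
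\]
with $\sup\emptyset=0$.

\begin{theorem}\label{upper}
For every such $M$ and every compact Lagrangian $X$,
\[
\int_X|f|^2\,d\mu\le(1+o(1))\,(2k)^{n/2}\,\|f\|^2\qquad(k\to\infty),
\]
uniformly in $f\in H_k$. In particular, $\limsup_k \Vol(X)(2k)^{-n/2}Q_k(A)\le1$.
\end{theorem}

\begin{theorem}\label{sharp}
Suppose that $X$ is Bohr--Sommerfeld and that one of the following holds, where $C$ is a constant:
\begin{enumerate}
\item[(i)] $M$ is projective;
\item[(ii)] $M$ is Stein and $\Ric(\omega)\ge-C\omega$;
\item[(iii)] $M$ is a pseudoconvex domain in $\C^n$ and $dV\le C\,d\lambda$.
\end{enumerate}
Then $Q_k(A)\sim(2k)^{n/2}/\Vol(X)$.
\end{theorem}

Theorem~\ref{upper} contains Tiba's \cite[Theorem~1]{T1}. Theorem~\ref{sharp} is \cite[Theorem~2]{T1}, except that the condition $dV\le C\,d\lambda$ is not stated there. This condition is automatic if the domain carries the Euclidean form. If $\omega$ is allowed to be arbitrary, case (iii) of \cite{T1} is false as written, so some condition is necessary. Section~\ref{counter} gives a counterexample.

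\subsection*{Previous proofs}
Tiba's proof of the upper bound transfers the problem to a Bruhat--Whitney complexification of $X$ by an almost holomorphic diffeomorphism. It restores holomorphy by solving a $\db$-equation on shrinking tubes. It then approximates the metric by a real-analytic one, takes the Guillemin--Stenzel solution of the homogeneous Monge--Amp\`ere equation, and applies Demailly's Jensen--Lelong formula. The same method gives the $L^2(X)$ form of the bound for Bohr--Sommerfeld $X$ \cite[Theorem~2]{T2}. His lower bound, streamlined in \cite[\S2]{T2}, trivializes $L$ near $X$ by the Oka principle, extends $\zeta$ almost holomorphically to high order, and applies H\"ormander's estimate.

For compact $M$ one can instead use Bergman kernel asymptotics and the Lagrangian states of Borthwick, Paul and Uribe \cite{BPU}; see \cite[Proposition~1]{T2} and, for the next term in the expansion of these states, \cite{T3}. In Bargmann space, P\'erez-Esteva and Uribe \cite[Theorem~1.3]{PU} proved the inequality of Theorem~\ref{upper} with an unspecified constant.

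\subsection*{What is new}
The contribution is the proof in Sections~\ref{local}--\ref{low}. It uses no real-analytic approximation, Monge--Amp\`ere theory, Oka principle, almost holomorphic extension or Bergman kernel. The upper bound involves no $\db$-equation. As a by-product, Theorem~\ref{upper} needs no Bohr--Sommerfeld condition, and in Theorem~\ref{sharp} that condition can be weakened to a necessary topological one (see the remark ending Section~\ref{low}).

The idea is visible in the model $X=\R^n\subset\C^n$, where $z=x+iy$ and $|f|^2=|F|^2e^{-2\pi k|y|^2}$ with $F$ holomorphic. Multiplying the weight by $e^{-2\pi k|x-p|^2}$ makes it radial about $p\in\R^n$, so the mean value inequality applies. Integrating over $p$ removes the extra factor and gives the sharp constant. Conversely, $F=1$ is a superposition of the Gaussians $\exp(-\pi\varepsilon k\sum(z_j-p_j)^2)$. For $0<\varepsilon<1$ each of these decays in all directions in the weighted norm, so it can be cut off and placed on $M$.

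The ingredients have classical sources. Berndtsson \cite{B} bounds the Bergman function at a point by the mean value inequality, and combining that inequality with Fubini's theorem is standard for Carleson measures. Gaussian superposition goes back to Weierstrass and to Baouendi--Treves \cite{BT}. Peak sections are due to Tian \cite{Ti}, and they are superposed along Lagrangians in \cite{BPU,AGM}.

\section{One Taylor expansion}\label{local}

Let $\delta$ be the distance to $X$ in $M$. Let $d_X$ be the intrinsic distance of $X$, infinite between different components. Fix a thin, relatively compact tubular neighbourhood $U$ of $X$ with $\overline U\cap A=\emptyset$, and let $\Pi:U\to X$ be the nearest point projection.

\begin{lemma}\label{normal}
For each $p\in X$ there are holomorphic coordinates $z=x+iy$ centred at $p$, on a coordinate ball of fixed radius in $U$, and a holomorphic frame $e_p$ of $L$ there, such that at the point $q$ with coordinate $z$,
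\begin{align}
\varphi_p:=-\log|e_p|^2&=2\pi|y|^2+O(|z|^3), & dV&=(1+O(|z|))\,d\lambda,\label{weight}\\
d_X(p,\Pi q)&=|x|+O(|z|^2), & \delta(q)&=|y|+O(|z|^2).\label{dist}
\end{align}
The choices are measurable in $p$. The implied constants and the derivatives of $\varphi_p$ are bounded independently of $p$.
\end{lemma}

\begin{proof}
Since $X$ is Lagrangian, an orthonormal basis of $T_pX$ is a unitary basis of $T_pM$. So an affine change of any holomorphic chart gives $z(p)=0$, $T_pX=\R^n$ and $\omega_p=\sum dx_j\wedge dy_j$. The metric is then Euclidean up to a factor $1+O(|z|)$, which gives the formula for $dV$. The differential of $\Pi$ at $p$ is $x+iy\mapsto x$. Hence $z(\Pi q)=x+O(|z|^2)$ and $z(q)-z(\Pi q)=iy+O(|z|^2)$, which gives \eqref{dist}.

Take any holomorphic frame $e$. By Taylor's formula and the value of $\omega_p$, there is a holomorphic polynomial $P$ of degree at most $2$ with
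\[
-\log|e|^2=\operatorname{Re}P(z)+\pi|z|^2+O(|z|^3).
\]
Since $|z|^2=2|y|^2+\operatorname{Re}\sum z_j^2$, the frame $e_p=\exp\big(\frac12P+\frac\pi2\sum z_j^2\big)\,e$ satisfies \eqref{weight}.

Finally, cover $X$ by finitely many compact sets, near each of which we fix a chart, a frame $e$ and a smooth orthonormal frame of $TX$. On each set the construction is smooth in $p$. Assign each $p$ to the first set containing it. This gives uniformity and measurability.
\end{proof}

For fixed $b>0$, and uniformly in $p'\in X$, we have
\begin{align}
\int_Xe^{-\pi bk\,d_X(p,p')^2}\,d\mu(p)&=(1+o(1))\,(bk)^{-n/2},\label{G1}\\
\int_Ue^{-\pi bk\,\delta^2}\,dV&=(1+o(1))\,(bk)^{-n/2}\Vol(X).\label{G2}
\end{align}
Both follow from $\int_{\R^n}e^{-\pi bk|v|^2}dv=(bk)^{-n/2}$. Use normal coordinates on $X$ at $p'$ for \eqref{G1}, and the fibres of the normal bundle for \eqref{G2}. In each case the Jacobian is $1+O(|v|)$, and the region beyond any fixed distance contributes an exponentially small amount.

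From now on, put
\[
r=k^{-2/5},\qquad B_p=\{|z|<r\}.
\]
Since $kr^3\to0$, every factor $\exp(O(k|z|^3))$ is $1+o(1)$ on $B_p$. Since $kr^2=k^{1/5}$, we have $e^{-ckr^2}=O(k^{-\infty})$ for each $c>0$, meaning $O(k^{-N})$ for all $N$. All error terms below are uniform in $p$, $q$ and $f$.

\section{The upper bound}

\begin{proof}[Proof of Theorem~\ref{upper}]
Write $f=Fe_p^k$ on $B_p$. The mean of $|F|^2$ over each sphere centred at $0$ is at least $|F(0)|^2=|f(p)|^2$. The radial weight $e^{-2\pi k|z|^2}$ has integral $(1+o(1))(2k)^{-n}$ over $B_p$. Therefore
\begin{align*}
|f(p)|^2&\le(1+o(1))(2k)^n\int_{B_p}|F|^2e^{-2\pi k|y|^2}\,e^{-2\pi k|x|^2}\,d\lambda\\
&\le(1+o(1))(2k)^n\int_U|f(q)|^2\,e^{-2\pi k\,d_X(p,\Pi q)^2}\,dV(q),
\end{align*}
where the second step uses \eqref{weight} and \eqref{dist}. Integrate over $p\in X$. Fubini's theorem and \eqref{G1} with $b=2$ give
\[
\int_X|f|^2\,d\mu\le(1+o(1))(2k)^{n/2}\int_U|f|^2\,dV.
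\]
The left side is at least $\Vol(X)\min_X|f|^2$, which gives the bound on $Q_k(A)$.
\end{proof}

\section{The lower bound}\label{low}

We use the following standard theorem, in the form given in \cite[Corollary~5.3]{D}.

\begin{HD}
Let $M$ be projective or Stein, with a K\"ahler form $\omega$ that need not be complete. Let $E$ be a holomorphic line bundle with a possibly singular Hermitian metric whose curvature current satisfies $i\Theta\ge\omega$. For every square integrable, $\db$-closed, $E$-valued $(n,1)$-form $g$, there is an $E$-valued $(n,0)$-form $t$ with $\db t=g$ and $\int|t|^2\,dV\le\int|g|^2\,dV$.
\end{HD}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix $0<\varepsilon<1$; error terms may depend on $\varepsilon$. Multiply each $e_p$ by a constant of modulus one so that $e_p(p)=\zeta(p)$. Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Define smooth sections of $L^k$, supported in $U$, by
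\[
v_p=\chi(|z|/r)\,\exp\Big(-\pi\varepsilon k\sum z_j^2\Big)\,e_p^k,
\qquad
u_k=(\varepsilon k)^{n/2}\int_Xv_p\,d\mu(p).
\]

\emph{Step 1: the size of $u_k$ and $\db u_k$.}
By \eqref{weight}, on $B_p$ we have
\begin{equation}\label{peak}
\Big|\exp\Big(-\pi\varepsilon k\sum z_j^2\Big)e_p^k\Big|
=(1+o(1))\,e^{-\pi\varepsilon k|x|^2}\,e^{-\pi(1-\varepsilon)k|y|^2}.
\end{equation}
By \eqref{dist}, we may replace $|x|$ by $d_X(p,\Pi q)$ and $|y|$ by $\delta(q)$ here. The triangle inequality and \eqref{G1} then give $|u_k|\le(1+o(1))e^{-\pi(1-\varepsilon)k\delta^2}$. So by \eqref{G2},
\begin{equation}\label{norm}
\|u_k\|^2\le(1+o(1))\,\big(2(1-\varepsilon)k\big)^{-n/2}\Vol(X).
\end{equation}
Only the cutoff contributes to $\db v_p$. Its derivative is $O(1/r)$ and is supported in $r/2\le|z|\le r$, where \eqref{peak} is $O(k^{-\infty})$. Hence
\begin{equation}\label{dbar}
\sup_M|\db u_k|=O(k^{-\infty}).
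\end{equation}

\emph{Step 2: the values of $u_k$ on $X$.}
On $X$ we have $y=O(|z|^2)$ by \eqref{dist}, and so $d\varphi_p=O(|y|+|z|^2)=O(|z|^2)$ there. Since $\nabla e_p=-\partial\varphi_p\otimes e_p$ and $\zeta$ is parallel, the logarithmic derivative of $e_p/\zeta$ along $X$ is $O(|z|^2)$. Integrating along the shortest geodesic of $X$ from $p$ to $q\in X\cap B_p$ gives $e_p(q)=\exp(O(|z|^3))\,\zeta(q)$. At such $q$ we also have $\sum z_j^2=d_X(p,q)^2+O(|z|^3)$. Thus
\[
v_p(q)=(1+o(1))\,\chi(|z|/r)\,e^{-\pi\varepsilon k\,d_X(p,q)^2}\,\zeta(q)^k .
\]
For large $k$ the cutoff equals $1$ when $d_X(p,q)\le r/3$. For all other $p$ the Gaussian is $O(k^{-\infty})$. So \eqref{G1} gives
\begin{equation}\label{onX}
u_k=(1+o(1))\,\zeta^k\quad\text{uniformly on }X.
\end{equation}

\emph{Step 3: correction to a holomorphic section.}
This step is standard and follows \cite{T1}. Put $\psi=\sum_j(n+l_j-1)\,\kappa_j\log|w_j|^2$, where $w_j$ is a chart centred at $a_j$ and $\kappa_j\ge0$ is a cutoff in that chart, equal to $1$ near $a_j$. Then $\psi$ is smooth off $A$ and bounded above, and $i\partial\db\psi\ge-C\omega$. Put $\eta=0$ in cases (i) and (ii), and $\eta=\log(dV/d\lambda)$ in case (iii). In each case $\eta$ is bounded above and $\Ric(\omega)+i\partial\db\eta\ge-C\omega$; in case (iii) the left side is zero.

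Give $E=L^k\otimes K_M^{-1}$ the metric induced by $h$ and $\omega$, multiplied by $e^{-\eta-\psi}$. Its curvature is $2\pi k\omega+\Ric(\omega)+i\partial\db(\eta+\psi)$, which is at least $\omega$ for large $k$. An $E$-valued form of type $(n,0)$ or $(n,1)$ is an $L^k$-valued form of type $(0,0)$ or $(0,1)$. Also $\eta+\psi$ is bounded on $U$. So H\"ormander's estimate and \eqref{dbar} give a section $t_k$ of $L^k$ with
\begin{equation}\label{t}
\db t_k=\db u_k,\qquad\int_M|t_k|^2e^{-\eta-\psi}\,dV=O(k^{-\infty}).
\end{equation}
In particular $\|t_k\|=O(k^{-\infty})$, the section $f_k=u_k-t_k$ lies in $H_k$, and $t_k$ is smooth. Near $a_j$ we have $f_k=-t_k$, so $|f_k|^2|w_j|^{-2(n+l_j-1)}$ is integrable there. This forces $\operatorname{ord}_{a_j}f_k\ge l_j$.

It remains to bound $t_k$ at $p\in X$. Write $t_k=Te_p^k$ on the ball $B=\{|z|<k^{-1/2}\}$, where $|e_p^k|$ lies between two positive constants. For $z\in B$, the Cauchy--Pompeiu formula on the disc $\{\tau z:|\tau|\le1\}$ gives
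\[
|T(0)|\le\frac1{2\pi}\int_0^{2\pi}|T(e^{i\theta}z)|\,d\theta+C|z|\sup_B|\db T|.
\]
Average over $z\in B$ and apply the Cauchy--Schwarz inequality:
\[
|t_k(p)|\le C\big(k^{n/2}\|t_k\|+k^{-1/2}\sup_M|\db u_k|\big)=O(k^{-\infty}).
\]

Thus $f_k$ also satisfies \eqref{norm} and \eqref{onX}. Consequently
\[
\liminf_{k\to\infty}\ \Vol(X)(2k)^{-n/2}Q_k(A)\ge(1-\varepsilon)^{n/2}.
\]
Let $\varepsilon\to0$ and combine with Theorem~\ref{upper}.
\end{proof}

Both theorems are now proved. The rest of the paper concerns their hypotheses.

\begin{remark}
Let $X$ be any compact Lagrangian. If $L^k|_X$ is not trivial as a smooth bundle, then every section vanishes somewhere on $X$, and $Q_k(A)=0$. Along all other $k$, the conclusion of Theorem~\ref{sharp} holds under (i), (ii) or (iii), with no Bohr--Sommerfeld condition.

To see this we use a device from \cite{AGM}. Fix smooth maps $g_j:X\to S^1$ such that the forms $\beta_j=dg_j/(ig_j)$ represent a basis of $H^1(X,\R)$. A unit section $\sigma$ of the flat bundle $L^k|_X$ satisfies $\nabla\sigma=i(d\gamma+\sum c_j\beta_j)\sigma$ for some real function $\gamma$ and real numbers $c_j$. Then $\zeta_k=e^{-i\gamma}\prod g_j^{-\lfloor c_j\rfloor}\sigma$ is a unit section with $|\nabla\zeta_k|$ bounded independently of $k$. Normalize $e_p^k(p)=\zeta_k(p)$. Step~2 now gives $e_p^k/\zeta_k=\exp(O(k|z|^3+|z|))=1+o(1)$ on $X\cap B_p$. The rest of the proof is unchanged, with $\zeta_k$ in place of $\zeta^k$.
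\end{remark}

\section{Case (iii) needs a condition on the volume form}\label{counter}

On a pseudoconvex domain with arbitrary $\omega$, estimate \eqref{t} still holds, and it controls $\int|t_k|^2d\lambda$. So our proof gives the conclusion of Theorem~\ref{sharp} for every $\omega$ if norms are taken with respect to $\min(dV,C\,d\lambda)$, where $C$ is so large that this measure equals $dV$ on $U$. The argument in \cite{T1}, which uses the triviality of $K_M$, likewise controls the Lebesgue norm. For $dV$ itself the conclusion can fail.

\begin{proposition}
On $M=\{|z|<2\}\subset\C$ there is a smooth, strictly subharmonic $\varphi$ with the following property. For the trivial bundle with metric $e^{-\varphi}$, the circle $X=\{\pi|z|^2=1\}$ is Bohr--Sommerfeld, but $H_k=\{0\}$ for every $k\ge1$.
\end{proposition}

\begin{proof}
For each $j\ge2$, mark $j^3$ equally spaced points on the circle $\Gamma_j=\{|z|=2-1/j\}$. Choose disjoint closed discs $D_w\subset\{1<|z|<2\}$ centred at the marked points $w$. They form a locally finite family in $M$. Put
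\[
\rho_w=c\,\kappa(|z-w|)\log(|z-w|^2+s^2)\le0,
\]
where $0<s<\frac12$, and the cutoff $\kappa(|z-w|)\ge0$ is supported inside $D_w$ and equals $1$ near $w$. The logarithm is subharmonic, and away from $w$ it is bounded in $C^2$ uniformly in $s$. So we can fix $c=c_w>0$ such that $\Delta\rho_w\ge-2\pi$ for all $s$.

For small $s$, on $\{|z-w|<s\}$ we have $\Delta\rho_w\ge c/s^2$ and $e^{-\rho_w}\ge(2s^2)^{-c}$. Hence, for $w\in\Gamma_j$, we can choose $s=s_w$ so small that
\begin{equation}\label{mass}
\int_{D_w}e^{-\rho_w}\Big(1+\frac{\Delta\rho_w}{4\pi}\Big)d\lambda\ge\frac c4(2s^2)^{-c}\ge j^2.
\end{equation}
Let $\rho=\sum_w\rho_w$ and $\varphi=\pi|z|^2+\rho$. Then $dV=(1+\Delta\rho/4\pi)\,d\lambda\ge\frac12d\lambda$. Along $X$ we have $\nabla z=(1-\pi|z|^2)\,dz=0$, so $X$ is Bohr--Sommerfeld.

Let $F\in H_k$. Since $e^{-k\varphi}\ge e^{-4\pi k}e^{-\rho}$, the integral $\int|F|^2e^{-\rho}dV$ is finite. The measure $e^{-\rho}dV$ is radial on each $D_w$. So the mean value inequality and \eqref{mass} give $|F(w)|=O(1/j)$ at the marked points of $\Gamma_j$. Also $F\in L^2(d\lambda)$, so Cauchy's estimate gives $|F'|=O(j^2)$ on $\Gamma_j$. Adjacent marked points are $O(j^{-3})$ apart, and therefore $\max_{\Gamma_j}|F|=O(1/j)$. By the maximum principle, $F=0$.
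\end{proof}

\end{document}
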